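\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\title{Three-surgery and $SU(2)$ via a single shear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KHI}{\mathit{KHI}}
\newcommand{\CS}{\mathit{CS}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hol}{\operatorname{Hol}}

\begin{document}

\begin{abstract}
Baldwin, Li, Sivek, and Ye showed that $3$-surgery on a nontrivial knot in $S^3$ is never $SU(2)$-abelian. We give a short proof of their theorem. One explicit holonomy perturbation shows that a counterexample would have instanton knot homology of dimension at most $3$. This determines its Alexander polynomial, from which we produce an irreducible representation. The argument uses no surgery exact triangles and no results about L-space knots.
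\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Instanton Floer homology is built from representations of fundamental groups into $SU(2)$, so it is small when such representations are scarce. The extreme case has a name:

\begin{definition}
A 3-manifold $Y$ is \emph{$SU(2)$-abelian} if there is no homomorphism $\pi_1(Y)\to SU(2)$ with non-abelian image, or equivalently no irreducible one.
\end{definition}

Kronheimer and Mrowka \cite{km-su2} showed that $S^3_r(K)$ is not $SU(2)$-abelian when $K$ is nontrivial and $|r|\leq 2$, and asked about the slopes $3$ and $4$. The slope $4$ was settled by Baldwin and Sivek \cite{bs-lspace}. The slope $3$ was settled by Baldwin, Li, Sivek, and Ye, and it is their theorem that we reprove here.

\begin{theorem}[\cite{blsy}]\label{thm:main}
If $K\subset S^3$ is a nontrivial knot, then $\pi_1(S^3_3(K))$ has an irreducible $SU(2)$-representation.
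\end{theorem}

Earlier proofs begin with the framed instanton homology of the surgered manifold. We work instead with the instanton knot homology $\KHI(K)$ of the knot itself, and bound it by counting generators. The count is the same for every odd slope.

\begin{theorem}\label{thm:bound}
Let $n$ be an odd positive integer, and let $K\subset S^3$ be a knot whose Alexander polynomial $\Delta_K(t)$ does not vanish at any $n$th root of unity. If $S^3_n(K)$ is $SU(2)$-abelian, then
\[ \dim_\C \KHI(K)\leq n. \]
\end{theorem}

The hypothesis on $\Delta_K$ always holds for $n=3$: since $\Delta_K(1)=1$, neither $t-1$ nor $t^2+t+1$ divides $\Delta_K(t)$.

\subsection{Proof outline}
Suppose $S^3_3(K)$ is $SU(2)$-abelian. Let $\mu$ and $\lambda$ be a meridian and longitude of $K$, and give a representation $\rho$ of the knot group coordinates $(\alpha,\theta)$ by conjugating so that
\[ \rho(\mu)=e^{i\alpha},\qquad \rho(\mu^3\lambda)=e^{i\theta}. \]
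No irreducible lies on the square grid $\sin\alpha\sin\theta=0$. The generators of $\KHI(K)$ come from representations on the line $\alpha=\pi/2$. One shear in the $\alpha$ direction, which can be realized by a holonomy perturbation, moves this line to the curve
\[ \sin\alpha\sin\theta=\epsilon\cos\alpha. \]
For small $\epsilon>0$ this is a smoothed square wave running along the grid, as in Figure~\ref{fig:wave}. It misses the irreducibles and crosses the line of abelian representations three times, so $\dim_\C\KHI(K)\leq 3$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.95]
\draw[gray!45,line width=2.5pt] (0,0) rectangle (9,3) (3,0)--(3,3) (6,0)--(6,3);
\draw[dashed,thick] (0,0)--(9,3);
\draw[thick,domain=0:9,samples=400,variable=\x]
  plot ({\x},{(90-atan(sin(60*\x)/0.08))/60});
\fill (0.476,0.159) circle (2.2pt) (2.954,0.985) circle (2.2pt) (5.957,1.986) circle (2.2pt);
\node[below] at (0,0) {$\theta=0$};
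\node[below] at (3,0) {$\pi$};
\node[below] at (6,0) {$2\pi$};
\node[below] at (9,0) {$3\pi$};
\node[left] at (0,1.5) {$\alpha=\pi/2$};
\node[left] at (0,3) {$\alpha=\pi$};
\end{tikzpicture}
\caption{The grid (gray), the sheared line (solid), and the abelian representations $\theta=3\alpha$ (dashed).}
\label{fig:wave}
\end{figure}

If $K$ has genus $g\geq 1$, this forces $\Delta_K(t)=t^g-1+t^{-g}$. When $3\nmid g$, we write down a representation of $\pi_1(S^3_3(K))$ onto the tetrahedral group. When $3\mid g$, the triple cover of $S^3_3(K)$ is a homology sphere with nonzero equivariant Casson invariant. Either way we obtain an irreducible representation. A reader willing to quote that $\KHI$ detects the trefoils can skip the second case; see Remark~\ref{rmk:shortcut}.

\subsection{Earlier work}
The proof in \cite{blsy} rests on the structure theory of instanton L-space knots \cite{bs-lspace,li-ye-surgery}, on Smith's comparison of instanton and symplectic Floer homology \cite{smith}, and on a study of Floer simple knots in lens spaces. The last of these can be replaced by the train track analysis of Farber, Reinoso, and Wang \cite{frw}. Theorem~\ref{thm:main} also follows from stronger results of Li and Ye \cite{li-ye-torsion} and of Ghosh and Miller Eismeier \cite{gme} on $2$-torsion in framed instanton homology. The former use Bhat's exact triangle \cite{bhat} and sutured instanton theory, and the latter use equivariant instanton homology mod $2$. One can extract the inequality of Theorem~\ref{thm:bound} from Bhat's triangle as well, so our contribution is its direct proof.

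We need none of these results. Beyond the construction of instanton homology, we quote three things: that $\KHI$ detects the genus \cite{km-excision}, that it categorifies the Alexander polynomial \cite{km-alexander,lim}, and the Ruberman--Saveliev formula for the equivariant Casson invariant \cite{rs}. All were published by 2010.

The perturbations we use are due to Floer \cite{floer,braam-donaldson}. Steering a curve along the lines that an $SU(2)$-abelian filling keeps free of irreducibles is the method of \cite{km-su2}, developed further by Lin \cite{lin}, and we follow Zentner \cite{zentner} in viewing a perturbation on a thickened torus as a shear. The closest earlier work is that of Sivek and Zentner, who bound $\KHI$ by moving the line $\alpha=\pi/2$ through area-preserving isotopies \cite[Theorem~4.8]{sz}, and who apply this to small knots with infinitely many $SU(2)$-abelian surgeries \cite[\S7]{sz}. Section~\ref{sec:shear} is an explicit instance of their method, which we prove from scratch. The new observation is that one odd surgery already supplies a suitable curve, and that one shear reaches it.

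\subsection{Organization}
We study the square wave in \S\ref{sec:wave}, without any gauge theory. We realize it by a perturbation and prove Theorem~\ref{thm:bound} in \S\ref{sec:shear}. We deduce Theorem~\ref{thm:main} in \S\ref{sec:main}.

\section{$SU(2)$-abelian surgeries and a square wave}\label{sec:wave}

Let $E$ be the exterior of $K$, let $G=\pi_1(E)$, and write $[\delta]\in H_1(E)=\Z$ for the class of $\delta\in G$, with $[\mu]=1$. Fix an odd integer $n>0$ and set $\gamma=\mu^n\lambda$. We identify $SU(2)$ with the unit quaternions. Any $\rho:G\to SU(2)$ can be conjugated so that
\[ \rho(\mu)=e^{i\alpha},\qquad \rho(\gamma)=e^{i\theta}, \]
and the pair $(\alpha,\theta)$ is well defined modulo $2\pi$ and an overall sign. If $\rho$ is abelian, then $\rho(\delta)=e^{i\alpha[\delta]}$ and $\theta\equiv n\alpha$. We are interested in the equation
\begin{equation}\label{eq:wave}
\sin\alpha\sin\theta=\epsilon\cos\alpha.
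\end{equation}
Both sides are continuous functions of $\rho$: the left is the inner product of the imaginary parts of $\rho(\mu)$ and $\rho(\gamma)$, and the right is $\epsilon\operatorname{Re}\rho(\mu)$. This section is devoted to the following:

\begin{proposition}\label{prop:wave}
Let $K$ and $n$ be as in Theorem~\ref{thm:bound}, with $S^3_n(K)$ being $SU(2)$-abelian. For all sufficiently small $\epsilon>0$:
\begin{enumerate}
\item every representation $G\to SU(2)$ satisfying \eqref{eq:wave} is abelian;
\item the function $h(\alpha)=\sin n\alpha-\epsilon\cot\alpha$ has at most $n$ zeros in $(0,\pi)$, and at each of them $h'(\alpha)\neq 0$ and $\Delta_K(e^{2i\alpha})\neq 0$.
\end{enumerate}
\end{proposition}

We first recall some classical facts. Given a field $\F$ and $t\in\F^\times$, a \emph{$t$-cocycle} is a function $z:G\to\F$ with
\[ z(\delta\delta')=z(\delta)+t^{[\delta]}z(\delta'). \]
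Take a Wirtinger presentation with $\mu$ among its generators, and discard one redundant relation. The $t$-cocycles with $z(\mu)=0$ are then the solutions of a square linear system, whose matrix is the Alexander matrix with the column of $\mu$ deleted. Its determinant is $\pm t^k\Delta_K(t)$ for some $k$, so
\begin{equation}\label{eq:fox}
\text{there is a nonzero $t$-cocycle with $z(\mu)=0$}\iff \Delta_K(t)=0\text{ in }\F.
\end{equation}
The next lemma is well known; compare \cite[Theorem~19]{klassen}.

\begin{lemma}\label{lem:isolated}
Let $t=e^{2i\alpha}$, and suppose $\Delta_K(t)\neq 0$. Then the abelian representation with $\mu\mapsto e^{i\alpha}$ is not a limit of irreducibles. If $t\neq 1$, then also $H^1(E;\C_t)=0$, where $\mu$ acts on $\C_t=\C$ by $t$.
\end{lemma}

\begin{proof}
Suppose irreducibles $\rho_k$ converge to this representation. After conjugating and passing to a subsequence, we may assume that $\rho_k(\mu)\in\C$ and $\rho_k(\delta)\to e^{i\alpha[\delta]}$. Write $\rho_k=u_k+v_kj$ with $u_k,v_k:G\to\C$. Then $v_k\neq 0$, while $v_k(\mu)=0$ and
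\[ v_k(\delta\delta')=u_k(\delta)v_k(\delta')+v_k(\delta)\overline{u_k(\delta')}. \]
Rescale $v_k$ so that its largest absolute value on the Wirtinger generators is $1$. A subsequence converges pointwise to some $v\neq 0$, and $z(\delta)=e^{i\alpha[\delta]}v(\delta)$ is a $t$-cocycle vanishing on $\mu$. This contradicts \eqref{eq:fox}.

If $t\neq 1$, then any $t$-cocycle can be made to vanish on $\mu$ by subtracting a multiple of the coboundary $t^{[\delta]}-1$. It is then zero by \eqref{eq:fox}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wave}]
Consider first a representation $\rho$ with $\sin\alpha\sin\theta=0$. If $\rho(\mu)=\pm1$, then $\rho$ is central because $\mu$ normally generates $G$. If $\rho(\gamma)=\pm 1$, then since $[\gamma]=n$ is odd, one of $\rho$ and $\delta\mapsto(-1)^{[\delta]}\rho(\delta)$ kills $\gamma$ and so factors through $\pi_1(S^3_n(K))$. In both cases $\rho$ is abelian. Hence $\sin\alpha\sin n\alpha=0$, so $e^{2i\alpha}$ is an $n$th root of unity, and $\rho$ is not a limit of irreducibles by Lemma~\ref{lem:isolated}. If (1) failed for a sequence $\epsilon\to0$, then compactness of $\Hom(G,SU(2))$ would produce exactly such a limit. This proves (1).

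For (2), write $\sin\alpha\sin n\alpha=Q(\cos\alpha)$. The polynomial $Q$ has even degree $n+1$, negative leading coefficient, and the simple roots $\cos(k\pi/n)$ for $0\leq k\leq n$. (For $n=3$ it is $(1-c^2)(4c^2-1)$.) When $\epsilon$ is small, $Q(c)-\epsilon c$ has $n+1$ simple real roots close to these. It is positive at $c=-1$ and negative for $c\ll 0$, so one of its roots is less than $-1$. Therefore
\[ h(\alpha)=\frac{Q(\cos\alpha)-\epsilon\cos\alpha}{\sin\alpha} \]
has at most $n$ zeros in $(0,\pi)$, all simple. At each of them $e^{2i\alpha}$ is close to an $n$th root of unity, and so is not a root of $\Delta_K$.
\end{proof}

\section{Shearing and instanton knot homology}\label{sec:shear}

We now prove Theorem~\ref{thm:bound}. Throughout this section we assume its hypotheses, and fix an $\epsilon$ for which Proposition~\ref{prop:wave} holds.

We begin with the definition of $\KHI$. Let $F$ be a genus one surface with one boundary component, and let $a,b\subset F$ be simple closed curves meeting once, so that $\partial F=[a,b]$. Form the closed manifold
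\[ Z=E\cup N\cup P,\qquad N=[0,1]\times T^2,\qquad P=F\times S^1, \]
where $E$ is attached to $\{0\}\times T^2$ and $P$ to $\{1\}\times T^2$, so that $\partial F$ is matched with $\lambda$ and the $S^1$ fiber with $\mu$. Let $w\to Z$ be the Hermitian line bundle dual to $a\times\{\mathrm{pt}\}$. The instanton homology $I_*(Z)_w$ is the Morse homology of the Chern--Simons functional $\CS$ on connections in a $U(2)$-bundle with determinant $w$, with the determinant connection fixed, modulo determinant-$1$ gauge transformations. Knot homology is half of this group \cite[\S7]{km-excision}:
\begin{equation}\label{eq:half}
\dim_\C I_*(Z)_w=2\dim_\C\KHI(K).
\end{equation}
We trivialize $w$ away from a neighborhood of $a\times\{\mathrm{pt}\}$, so that over $E\cup N$ we are dealing with $SU(2)$-connections. Over $P$, ``flat'' means projectively flat.

\begin{lemma}\label{lem:closure}
Let $B$ be a flat connection on $P$.
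\begin{enumerate}
\item $B$ is irreducible, and its holonomy around $\mu$ is conjugate to $i$.
\item Up to gauge, at most two flat connections on $P$ restrict to the gauge class of $B|_{\partial P}$.
\item The map $H^1(P;\ad B)\to H^1(\partial P;\ad B)$ is injective, and every class in its image vanishes on the circle $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Flat connections on $P$ correspond to conjugacy classes of triples $(X,Y,H)$ in $SU(2)$, the holonomies around $a$, $b$, and the fiber, with
\[ XH=HX,\qquad YH=-HY. \]
The sign appears because $w$ is odd on the torus $b\times S^1$. Every such triple is conjugate to some $(e^{i\varphi},j,i)$, and this has holonomy $i$ around $\mu$ and $[X,Y]=e^{2i\varphi}$ around $\lambda$. The boundary holonomy thus determines $\varphi$ modulo $\pi$, which proves (1) and (2).

For (3), split $\ad B=\R i\oplus\C j$. The fiber is central in $\pi_1(P)$ and acts on $\C j$ by $-1$, so this summand has no cohomology. The summand $\R i$ is pulled back from a nontrivial rank one local system $L$ on $F$. Since $H^0(F;L)=0$, the K\"unneth formula shows that $H^1(P;\ad B)$ is the pullback of $H^1(F;L)$, which has dimension $-\chi(F)=1$. In particular its classes vanish on the fiber. Finally, $H^1(F;L)\to H^1(\partial F;L)\cong\R$ is onto, because $H^2(F,\partial F;L)\cong H_0(F;L)=0$, and so it is injective.
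\end{proof}

Next we define the perturbation. Choose coordinates $(s,x,y)$ on $N=[0,1]\times(\R/\Z)^2$ in which the $x$-circles represent $\gamma$ and the $y$-circles represent $\mu$. Our sign convention is that $i(\theta\,dx+\alpha\,dy)$ has holonomies $e^{i\theta}$ and $e^{i\alpha}$ around these circles. Let $\eta(s)$ be a bump function supported in $(0,1)$ with integral $1$, and set
\[ \kappa(s)=\int_0^s\eta,\qquad f(\theta)=\arctan(\epsilon^{-1}\sin\theta)\in(-\tfrac\pi2,\tfrac\pi2). \]
A smooth class function $\phi$ on $SU(2)$ defines a holonomy perturbation
\[ \Phi(A)=\int_{[0,1]\times\R/\Z}\phi\big(\Hol_{(s,y)}A\big)\,\eta(s)\,ds\,dy, \]
where $\Hol_{(s,y)}$ is the holonomy around the $x$-circle over $(s,y)$. We use two standard facts about it.

First, since $f$ is smooth, odd, and $2\pi$-periodic, we can choose $\phi$ so that the critical points of $\CS+\Phi$ are the connections which are flat outside $N$ and satisfy
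\begin{equation}\label{eq:critical}
F_A=\eta(s)\,V(A)\,ds\wedge dy
\end{equation}
on $N$. Here $V(A)$ is obtained at each point by applying the conjugation-equivariant map $SU(2)\to\mathfrak{su}(2)$ with $e^{i\theta}\mapsto f(\theta)i$ to the holonomy around the $x$-circle through that point. See \cite{braam-donaldson} or \cite[\S2]{km-su2}.

Second, $I_*(Z)_w$ can be computed from $\CS+\Phi$. The perturbation need not be small for this, since Lemma~\ref{lem:closure}(1) rules out reducible critical points for every $\phi$. In particular, if the critical points of $\CS+\Phi$ are nondegenerate, then their number is an upper bound for $\dim_\C I_*(Z)_w$. See \cite{braam-donaldson} and \cite[\S\S5.5--5.6]{donaldson}, or \cite[\S4]{sz} for this particular $Z$.

\begin{lemma}\label{lem:count}
Every critical point $A$ of $\CS+\Phi$ is abelian on $E$, and in a suitable gauge
\begin{equation}\label{eq:normal}
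A|_N=i\big(\theta\,dx+(\alpha+\kappa(s)f(\theta))\,dy\big),
\end{equation}
where $\alpha\in(0,\pi)$ is a zero of $h$ and $\theta=n\alpha$. There are at most $2n$ critical points up to gauge.
\end{lemma}

\begin{proof}
Since $A$ is flat on $\{0\}\times T^2$, we can trivialize the bundle there so that $A=i(\theta\,dx+\alpha\,dy)$ for some constants $\theta$ and $\alpha$. Extend the trivialization over $N$ by parallel transport in the $s$ direction. Then $A|_N$ is a path of connections $A(s)$ on $T^2$, and \eqref{eq:critical} gives
\[ \partial_sA(s)=\eta(s)\,V(A)\,dy. \]
The $dx$ component of $A(s)$ is therefore constant in $s$. As $V(A)$ depends only on this component, we have $V(A)=f(\theta)i$ throughout $N$, and integrating gives \eqref{eq:normal}.

Lemma~\ref{lem:closure}(1) now says that $\alpha+f(\theta)\equiv\pm\pi/2\pmod{2\pi}$. The gauge transformations $j$ and $e^{2\pi iy}$ preserve the form \eqref{eq:normal}, and we use them to arrange that
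\[ \alpha+f(\theta)=\pi/2. \]
Then $0<\alpha<\pi$ and $\cot\alpha=\tan f(\theta)=\epsilon^{-1}\sin\theta$, which is \eqref{eq:wave}. By Proposition~\ref{prop:wave}(1), the holonomy of $A|_E$ is abelian. So $\theta\equiv n\alpha$, and a power of $e^{2\pi ix}$ makes this an equality. Hence $h(\alpha)=0$.

The number $\alpha$ determines $A|_E$ and $A|_N$ up to gauge. The holonomy around $\mu$ is noncentral on both boundary tori of $N$, so the automorphisms of $A$ over either torus are just the constants in $U(1)$. These extend to automorphisms of $A$ over $E\cup N$, so there is only one way to glue the three pieces up to gauge. Thus $A$ is determined by $\alpha$ and the gauge class of $A|_P$. There are at most $n$ choices for the first, by Proposition~\ref{prop:wave}(2), and then at most two for the second, by Lemma~\ref{lem:closure}(2).
\end{proof}

\begin{lemma}\label{lem:nondegenerate}
Every critical point $A$ of $\CS+\Phi$ is nondegenerate.
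\end{lemma}

\begin{proof}
Put $A$ in the form \eqref{eq:normal}. Let $\xi\in\Omega^1(Z;\ad A)$ solve the linearized equation: $d_A\xi=0$ outside $N$, and
\[ d_A\xi=\eta(s)\,DV_A(\xi)\,ds\wedge dy \]
on $N$. We must show that $\xi=d_Au$ for some section $u$. Every $d_Au$ is a solution, by gauge invariance, so we may subtract such forms freely.

On $\{0\}\times T^2$, the circle $\mu$ acts on the second summand of $\ad A=\R i\oplus\C j$ by $e^{2i\alpha}\neq 1$, so that summand has no cohomology. After subtracting some $d_Au$, we may therefore assume that $\xi$ restricts to this torus as $i(\dot\theta\,dx+\dot\alpha\,dy)$ for some constants $\dot\theta,\dot\alpha$. By choosing the extension of $u$ in the $s$ direction, we may also assume that $\xi|_N$ has no $ds$ component. Then $\partial_s\xi=\eta(s)DV_A(\xi)\,dy$. As before, the $dx$ component of $\xi$ is constant in $s$, so $DV_A(\xi)=f'(\theta)\dot\theta\,i$ and
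\[ \xi|_N=i\big(\dot\theta\,dx+(\dot\alpha+\kappa(s)f'(\theta)\dot\theta)\,dy\big). \]

By Lemma~\ref{lem:isolated} and Proposition~\ref{prop:wave}(2), we have $H^1(E;\ad A)=H^1(E;\R i)$. Since $[\gamma]=n[\mu]$ in $H_1(E)$, it follows that $\dot\theta=n\dot\alpha$. On the other side, Lemma~\ref{lem:closure}(3) gives $\dot\alpha+f'(\theta)\dot\theta=0$. Together these say that
\[ \big(1+nf'(n\alpha)\big)\,\dot\alpha=0. \]
Using $\epsilon^{-1}\sin n\alpha=\cot\alpha$, we compute $f'(n\alpha)=\epsilon^{-1}\sin^2\alpha\cos n\alpha$, and so
\[ 1+nf'(n\alpha)=\epsilon^{-1}\sin^2\alpha\cdot h'(\alpha)\neq 0. \]
Hence $\dot\alpha=\dot\theta=0$ and $\xi|_N=0$.

The restriction maps from $H^1(E;\ad A)$ and $H^1(P;\ad A)$ to the boundary tori are injective, so $\xi|_E=d_Au_E$ and $\xi|_P=d_Au_P$ for some $u_E$ and $u_P$. These are parallel on the boundary tori, where they must equal real multiples $c_Ei$ and $c_Pi$ of $i$. Now $i$ extends to a parallel section over $E\cup N$, and the sections
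\[ u_E+(c_P-c_E)i\ \text{ on }E,\qquad c_Pi\ \text{ on }N,\qquad u_P\ \text{ on }P \]
fit together to give a section $u$ with $d_Au=\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Lemmas~\ref{lem:count} and \ref{lem:nondegenerate} give $\dim_\C I_*(Z)_w\leq 2n$. Now apply \eqref{eq:half}.
\end{proof}

\section{Alexander polynomials and Theorem~\ref{thm:main}}\label{sec:main}

It remains to deal with knots for which $\KHI$ has dimension at most $3$. Recall that $\KHI(K)$ is a direct sum of $\Z/2\Z$-graded spaces $\KHI(K,m)$, $m\in\Z$, with $\KHI(K,m)\cong\KHI(K,-m)$. If $K$ has genus $g$, then $\KHI(K,g)\neq 0$ \cite[Proposition~7.16]{km-excision}. Moreover, by \cite{km-alexander,lim},
\[ \sum_m\chi(\KHI(K,m))\,t^m=\pm\Delta_K(t), \]
where $\Delta_K$ is normalized to be symmetric with $\Delta_K(1)=1$. The following consequence also appears in the proof of \cite[Proposition~7.5]{sz}.

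\begin{lemma}\label{lem:alexander}
If $K$ has genus $g\geq 1$ and $\dim_\C\KHI(K)\leq 3$, then $\Delta_K(t)=t^g-1+t^{-g}$.
\end{lemma}

\begin{proof}
The summands in gradings $\pm g$ are nonzero and isomorphic, so each has dimension $1$. At most one dimension is left, and by symmetry it lies in grading $0$. Thus $\Delta_K(t)=\pm(t^g+t^{-g})+c$ with $|c|\leq 1$, and $\Delta_K(1)=1$ determines the sign and $c$.
\end{proof}

Let $Y=S^3_3(K)$. For knots with this Alexander polynomial, we find a non-abelian representation $\pi_1(Y)\to SO(3)$ in one of two ways, according to whether $3$ divides $g$.

\begin{lemma}\label{lem:tetrahedral}
If $\Delta_K(t)=t^g-1+t^{-g}$ and $3\nmid g$, then there is a homomorphism $\pi_1(Y)\to SO(3)$ with non-abelian image.
\end{lemma}

\begin{proof}
Let $\zeta\in\F_4$ be a primitive cube root of unity. Then $\Delta_K(\zeta)=\zeta+\zeta^2+1=0$, so \eqref{eq:fox} provides a nonzero $\zeta$-cocycle $z$ with $z(\mu)=0$. The formula
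\[ r(\delta)(v)=\zeta^{[\delta]}v+z(\delta) \]
defines a homomorphism $r$ from $G$ to the affine group of $\F_4$, which is the tetrahedral group $A_4\subset SO(3)$. The element $r(\mu)$ has order $3$ and fixes only $0\in\F_4$, so anything commuting with it fixes $0$. Since $z\neq0$, the image of $r$ is non-abelian. Since $r(\lambda)$ is a translation commuting with $r(\mu)$, it is trivial. Hence $r(\mu^3\lambda)=1$, and $r$ descends to $\pi_1(Y)$.
\end{proof}

For the other case we use the equivariant Casson invariant. Let $\tau$ generate a free action of $\Z/n\Z$ on an integral homology sphere $\Sigma$. The invariant $\lambda^\tau(\Sigma)$ is half the signed count, after perturbation if necessary, of the conjugacy classes of irreducible representations $\pi_1(\Sigma)\to SU(2)$ that are fixed by $\tau$. In particular it is zero if there are no such classes. Ruberman and Saveliev computed it for all free actions, and we need the following special case.

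\begin{theorem}[\cite{rs}]\label{thm:rs}
If $\Sigma/\tau=S^3_n(K)$, then
\[ \lambda^\tau(\Sigma)=\frac12\Delta_K''(1)+\frac18\sum_{k=1}^{n-1}\sigma_K(e^{2\pi ik/n}), \]
where $\sigma_K$ is the Tristram--Levine signature function.
\end{theorem}

The sign conventions in this formula will not matter below.

\begin{lemma}\label{lem:casson}
If $K$ has genus $g\geq 1$, with $\Delta_K(t)=t^g-1+t^{-g}$ and $3\mid g$, then there is a homomorphism $\pi_1(Y)\to SO(3)$ with non-abelian image.
\end{lemma}

\begin{proof}
We have $\Delta_K(e^{\pm2\pi i/3})=1$, so the $3$-fold cyclic branched cover of $K$ is a homology sphere by Fox's formula \cite[Theorem~8.21]{burde-zieschang}. The curve $\mu^3\lambda$ lifts to a curve of slope $1$ on the branch knot. The $3$-fold cyclic cover $\Sigma\to Y$ is therefore $1$-surgery on a knot in a homology sphere, and so is itself a homology sphere. Let $\tau$ generate its deck group. Since $\Delta_K''(1)=2g^2$ and $|\sigma_K|\leq 2g$, Theorem~\ref{thm:rs} gives
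\[ |\lambda^\tau(\Sigma)|\geq g^2-\frac g2>0. \]
So there is an irreducible $\rho:\pi_1(\Sigma)\to SU(2)$ whose conjugacy class is fixed by $\tau$.

This means that for each $\delta\in\pi_1(Y)$ there is some $r(\delta)\in SU(2)$ with
\[ \rho(\delta\delta'\delta^{-1})=r(\delta)\rho(\delta')r(\delta)^{-1}\quad\text{for all }\delta'\in\pi_1(\Sigma). \]
By irreducibility $r(\delta)$ is unique up to sign, so $r$ defines a homomorphism $\pi_1(Y)\to SO(3)$ extending $\ad\rho$. Its image is non-abelian, because $\ad\rho$ is nontrivial and $\pi_1(\Sigma)$ is perfect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $K$ has genus $g\geq1$ and that $Y=S^3_3(K)$ is $SU(2)$-abelian. Theorem~\ref{thm:bound} gives $\dim_\C\KHI(K)\leq3$, so $\Delta_K(t)=t^g-1+t^{-g}$ by Lemma~\ref{lem:alexander}. One of Lemmas~\ref{lem:tetrahedral} and \ref{lem:casson} then provides a non-abelian representation $\pi_1(Y)\to SO(3)$. It lifts to $SU(2)$, since the obstruction lies in $H^2(Y;\Z/2\Z)=0$. The lift is non-abelian, which is a contradiction.
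\end{proof}

\begin{remark}\label{rmk:shortcut}
Baldwin and Sivek \cite{bs-trefoil} proved that the trefoils are the only knots with $\dim_\C\KHI(K)=3$. Granting this, Lemma~\ref{lem:alexander} can only apply with $g=1$, and Theorem~\ref{thm:main} follows from Theorem~\ref{thm:bound} and Lemma~\ref{lem:tetrahedral} without any mention of Casson invariants. We used Lemma~\ref{lem:casson} instead because trefoil detection is a much deeper input, relying on contact invariants and bypass triangles in sutured instanton homology.
\end{remark}

\begin{thebibliography}{BLSY21}

\bibitem[BD95]{braam-donaldson}
P.~J. Braam and S.~K. Donaldson.
Floer's work on instanton homology, knots and surgery.
In \emph{The Floer memorial volume}, pages 195--256. Birkh\"auser, 1995.

\bibitem[Bha23]{bhat}
D.~Bhat.
Surgery exact triangles in instanton theory.
arXiv:2311.04242, 2023.

\bibitem[BLSY21]{blsy}
J.~A. Baldwin, Z.~Li, S.~Sivek, and F.~Ye.
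Small Dehn surgery and $SU(2)$.
arXiv:2110.02874, 2021.

\bibitem[BS22]{bs-trefoil}
J.~A. Baldwin and S.~Sivek.
Khovanov homology detects the trefoils.
\emph{Duke Math. J.}, 171:885--956, 2022.

\bibitem[BS23]{bs-lspace}
J.~A. Baldwin and S.~Sivek.
Instantons and L-space surgeries.
\emph{J. Eur. Math. Soc.}, 25:4033--4122, 2023.

\bibitem[BZ03]{burde-zieschang}
G.~Burde and H.~Zieschang.
\emph{Knots}. Second edition, de Gruyter, 2003.

\bibitem[Don02]{donaldson}
S.~K. Donaldson.
\emph{Floer homology groups in Yang--Mills theory}.
Cambridge University Press, 2002.

\bibitem[Flo90]{floer}
A.~Floer.
Instanton homology, surgery, and knots.
In \emph{Geometry of low-dimensional manifolds, 1 (Durham, 1989)}, pages 97--114. Cambridge University Press, 1990.

\bibitem[FRW22]{frw}
E.~Farber, B.~Reinoso, and L.~Wang.
Fixed-point-free pseudo-Anosov homeomorphisms, knot Floer homology and the cinquefoil.
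arXiv:2203.01402, 2022.

\bibitem[GME25]{gme}
S.~Ghosh and M.~Miller Eismeier.
Framed instanton homology and Fr{\o}yshov's invariant.
arXiv:2511.18885, 2025.

\bibitem[Kla91]{klassen}
E.~P. Klassen.
Representations of knot groups in $SU(2)$.
\emph{Trans. Amer. Math. Soc.}, 326:795--828, 1991.

\bibitem[KM04]{km-su2}
P.~B. Kronheimer and T.~S. Mrowka.
Dehn surgery, the fundamental group and $SU(2)$.
\emph{Math. Res. Lett.}, 11:741--754, 2004.

\bibitem[KM10a]{km-alexander}
P.~B. Kronheimer and T.~S. Mrowka.
Instanton Floer homology and the Alexander polynomial.
\emph{Algebr. Geom. Topol.}, 10:1715--1738, 2010.

\bibitem[KM10b]{km-excision}
P.~B. Kronheimer and T.~S. Mrowka.
Knots, sutures, and excision.
\emph{J. Differential Geom.}, 84:301--364, 2010.

\bibitem[Lim10]{lim}
Y.~Lim.
Instanton homology and the Alexander polynomial.
\emph{Proc. Amer. Math. Soc.}, 138:3759--3768, 2010.

\bibitem[Lin16]{lin}
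J.~Lin.
$SU(2)$-cyclic surgeries on knots.
\emph{Int. Math. Res. Not.}, 2016(19):6018--6033, 2016.

\bibitem[LY21]{li-ye-surgery}
Z.~Li and F.~Ye.
$SU(2)$ representations and a large surgery formula.
arXiv:2107.11005, 2021.

\bibitem[LY25]{li-ye-torsion}
Z.~Li and F.~Ye.
Instanton $2$-torsion and Dehn surgeries.
arXiv:2508.03394, 2025.

\bibitem[RS04]{rs}
D.~Ruberman and N.~Saveliev.
Rohlin's invariant and gauge theory II. Mapping tori.
\emph{Geom. Topol.}, 8:35--76, 2004.

\bibitem[Smi12]{smith}
I.~Smith.
Floer cohomology and pencils of quadrics.
\emph{Invent. Math.}, 189:149--250, 2012.

\bibitem[SZ22]{sz}
S.~Sivek and R.~Zentner.
$SU(2)$-cyclic surgeries and the pillowcase.
\emph{J. Differential Geom.}, 121:101--185, 2022.

\bibitem[Zen18]{zentner}
R.~Zentner.
Integer homology 3-spheres admit irreducible representations in $SL(2,\C)$.
\emph{Duke Math. J.}, 167:1643--1712, 2018.

\end{thebibliography}

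\end{document}
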